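\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W_{p,p'}}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Logarithmic $\mathcal W_{p,p'}$-modules of rank three]{A short construction of logarithmic $\mathcal W_{p,p'}$-modules of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Milas constructed two logarithmic modules for the vertex operator algebra $\W$ and proved that they have $L(0)$-nilpotent rank three. We give a short proof of this theorem. Both modules are pull-backs along one automorphism of a tensor product vertex algebra. The module axioms reduce to a commutator identity, and the Jordan block is found on an explicit vector. The proof needs no local systems, no deformation theorem for $\Delta$-operators and no structure theory of Feigin--Fuchs modules. The same identity gives the intertwining operator between the two modules.
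\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $p,p'\ge 2$. The vertex operator algebra $\W$ of \cite{FGST} is the joint kernel of two screening operators $Q$ and $\Qt$ in a rank one lattice vertex algebra $V_L$. Its central charge is that of the $(p,p')$ minimal model. Since $L(0)$ is diagonalizable on $V_L$-modules, logarithmic $\W$-modules do not arise from them by restriction. Deforming the action by one screening current produces Jordan blocks of size two \cite{FFHST}, \cite{AM09}, \cite{NT}.

In \cite{AM12}, Adamovi\'c and Milas used both currents. They extended $V_L$ to a vertex algebra $V(p,p')$ with a module $MV(p,p')$, and deformed these two spaces into $\W$-modules $\overline{V(p,p')}$ and $\overline{MV(p,p')}$. A module has \emph{$L(0)$-nilpotent rank $r$} if the largest Jordan block of $L(0)$ on it has size $r$. Their main result is the following.

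\begin{theorem}\label{main}
$\overline{V(p,p')}$ and $\overline{MV(p,p')}$ are $\W$-modules on which the Virasoro zero mode acts as
\[
\overline{L(0)}=L(0)+Q+\Qt+e^{\alpha/p'-\alpha/p}_{-1}.
\]
Both have $L(0)$-nilpotent rank $3$. Jordan blocks of size $3$ occur in weights $1$ and $(p+2)(p'+2)/4$, respectively.
\end{theorem}

They also related the two modules through the $\W$-module $M=\Ker Q\cap\Ker\Qt\subset V_{L+\alpha/2}$.

\begin{theorem}\label{main-int}
There is an intertwining operator $\mathcal Y$ of type
\[
\binom{\overline{MV(p,p')}}{M\quad \overline{V(p,p')}}
\]
such that $\mathcal Y(m,z)\neq0$ for all nonzero $m\in M$.
\end{theorem}

The difficulty is that the two screening currents do not commute. The proof in \cite{AM12} deforms by the first current, builds an auxiliary vertex algebra from the resulting fields by the theory of local systems, finds a corrected second current in that algebra, and deforms again. For $\overline{MV(p,p')}$ it then uses the theory of Feigin--Fuchs modules to find the Jordan block. Nakano \cite{Na} later combined this construction with that of \cite{FFHST} to obtain a larger family of rank three modules, and proved that they are projective. We do not address projectivity.

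We replace these steps with one observation. Let $\ell$ stand for $\log t$. The vertex algebra $V(p,p')\otimes\C[t^{\pm1},\ell]$ has an explicit automorphism $G$ such that
\begin{equation}\label{key}
[\partial_\ell,G]=G\,(Q+\Qt).
\end{equation}
Hence $G$ maps $\W$ into the subalgebra $V(p,p')[t^{\pm1}]$ of elements free of logarithms. This subalgebra acts on every $V(p,p')$-module by setting $t=z$, and we pull the action back along $G$.

The modules and the corrected current are due to \cite{AM12}, and the $\Delta$-operator to Li \cite{Li97}. The derivations we exponentiate are the pseudo-derivations of Etingof and Kazhdan \cite{EK}. Li \cite{Li05}, \cite{Li10} realized them as zero modes in a tensor product with an algebra of functions, and wrote $\Delta$ as the exponential of the one attached to $\log t$; see also \cite{FFHST}. Gauge transformations with logarithms, for groups of grading-preserving automorphisms, appear in \cite{Iw}. What we add is the identity \eqref{key}, which handles both currents together, and an explicit vector that detects rank three in both modules.

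Sections \ref{sec-w} and \ref{sec-ext} fix the setting. Section \ref{sec-aut} proves \eqref{key}, and Sections \ref{sec-log} and \ref{sec-int} prove the two theorems. We use only the standard lattice construction \cite{DL} and basic vertex algebra theory \cite{LL}.

\section{The vertex algebra $\W$}\label{sec-w}

Let $L=\Z\alpha$ with $\la\alpha,\alpha\ra=2pp'$, let $\widetilde L$ be the dual lattice, and let $V_{\widetilde L}=M(1)\otimes\C[\widetilde L]$, with untwisted group algebra. Write $Y(u,z)=\sum_n u_nz^{-n-1}$ for the lattice vertex operators. For $\lambda,\mu\in\widetilde L$,
\begin{align}
Y(e^\lambda,z)e^\mu&=z^{\la\lambda,\mu\ra}\exp\Big(\sum_{n\ge1}\frac{\lambda(-n)}{n}z^n\Big)e^{\lambda+\mu},\label{vo}\\
[\alpha(m),e^\lambda_n]&=\la\alpha,\lambda\ra\, e^\lambda_{m+n}.\label{heis}
\end{align}
We need the following case of the generalized Jacobi identity \cite[Chapter 5]{DL}.

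\smallskip
\noindent\textbf{(J)} \emph{Let $u,v,w$ lie in the Fock spaces over $e^\lambda,e^\mu,e^\gamma$. If $\la\lambda,\mu\ra$ is even and $\la\lambda,\gamma\ra$, $\la\mu,\gamma\ra$ are integers, then the ordinary Jacobi identity for $u$ and $v$ holds on $w$.}
\smallskip

The conformal vector is $\omega=\frac1{4pp'}\alpha(-1)^2\mathbf 1+\frac{p-p'}{2pp'}\alpha(-2)\mathbf 1$. Put $D=L(-1)$. The vector $e^{s\alpha}$ is primary of weight $pp's^2-(p-p')s$, and $De^\lambda=\lambda(-1)e^\lambda$. Thus
\[
a=e^{\alpha/p'},\qquad b=e^{-\alpha/p},\qquad c=e^{\alpha/p'-\alpha/p}
\]
are primary of weights $1$, $1$, $0$. Since $\la\alpha/p',-\alpha/p\ra=-2$, formula \eqref{vo} gives
\begin{equation}\label{ope}
a_0b=\nu Dc,\qquad a_1b=c,\qquad a_nb=0\quad(n\ge2),\qquad\text{where }\nu=\frac p{p-p'}.
\end{equation}
The screening operators are $Q=a_0$ and $\Qt=b_0$, and by definition
\[
\W=\Ker_{V_L}Q\cap\Ker_{V_L}\Qt.
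\]

\section{The extended vertex algebra $V(p,p')$}\label{sec-ext}

For $k\in\{0,1\}$ form the external direct sum
\[
U_k=\bigoplus_{i,j\in\{0,1\}}U_k^{i,j},\qquad U_k^{i,j}=V_{L+k\alpha/2+i\alpha/p'-j\alpha/p},
\]
and put $U_k^{i,j}=0$ if $i>1$ or $j>1$. We call $(i,j)$ the \emph{bidegree}. For $u\in U_0^{i,j}$ and $w\in U_k^{i',j'}$, let $Y(u,z)w$ be given by the lattice vertex operator, with coefficients in $U_k^{i+i',j+j'}$. It is zero when that space is zero. In the notation of \cite{AM12}, $U_0=V(p,p')$ and $U_1=MV(p,p')$.

\begin{lemma}\label{ext}
$U_0$ is a vertex algebra and $U_1$ is a $U_0$-module.
\end{lemma}

\begin{proof}
The vacuum axioms are inherited from $V_{\widetilde L}$. Take $u,v\in U_0$ and $w\in U_k$, each in one summand. If their total bidegree is not in $\{0,1\}^2$, every term of the Jacobi identity is zero. Otherwise each of $\alpha/p'$ and $-\alpha/p$ occurs in at most one of the three cosets. The numbers
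\[
\la\alpha,\alpha\ra=2pp',\quad \la\alpha,\alpha/p'\ra=2p,\quad \la\alpha,\alpha/p\ra=2p',\quad \la\alpha/p',\alpha/p\ra=2
\]
are even, and $\alpha/2$ pairs integrally with $\alpha$, $\alpha/p'$ and $\alpha/p$. So (J) applies.
\end{proof}

We regard $a,b,c$ as elements of $U_0$ of bidegrees $(1,0)$, $(0,1)$, $(1,1)$. A product of modes vanishes as soon as it raises one of the two degrees by more than one. We refer to this as vanishing \emph{by degree}.

\section{An automorphism}\label{sec-aut}

In this section $V$ is any $\Z_{\ge0}^2$-graded vertex algebra concentrated in bidegrees $\{0,1\}^2$, with translation operator $D$. We assume given $a,b,c\in V$ of bidegrees $(1,0)$, $(0,1)$, $(1,1)$ with $a_0b=\nu Dc$, and we put $Q=a_0$, $\Qt=b_0$. The main example is $V=V(p,p')$.

Let $R=\C[t^{\pm1},\ell]$, with the derivation $\partial=\partial_t+t^{-1}\partial_\ell$. Then $R$ is a commutative vertex algebra, and $V\otimes R$ is a vertex algebra with
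\[
Y(fu,x)\,gv=(e^{x\partial}f)\,g\;Y(u,x)v\qquad(f,g\in R,\ u,v\in V).
\]
Its translation operator is $D+\partial$. All modes are $R$-linear, and
\begin{equation}\label{zero}
(fu)_0=\sum_{n\ge0}\frac{\partial^nf}{n!}\,u_n\qquad(f\in R,\ u\in V\otimes R).
\end{equation}
As in any vertex algebra, zero modes are derivations, $[u_0,v_0]=(u_0v)_0$, and the zero mode of a translate vanishes. Since $\partial_\ell$ commutes with $\partial$, it is a derivation of $V\otimes R$, so $[\partial_\ell,u_0]=(\partial_\ell u)_0$. Its kernel is the subalgebra $V[t^{\pm1}]$.

Define
\[
h=a+\nu t^{-1}c,\qquad A=(\ell h)_0,\qquad B=(\ell b)_0.
\]
The derivations $A$ and $B$ square to zero by degree. Hence
\[
G=e^Ae^B=(1+A)(1+B)
\]
is an automorphism of $V\otimes R$.

\begin{lemma}\label{keylemma}
We have $h_0(1+B)=(1+B)Q$ and $[\partial_\ell,G]=G(Q+\Qt)$.
\end{lemma}

\begin{proof}
The vector $\ell Dc+t^{-1}c=(D+\partial)(\ell c)$ has vanishing zero mode, so
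\[
[Q,B]=(\ell\, a_0b)_0=\nu(\ell Dc)_0=-\nu(t^{-1}c)_0=Q-h_0.
\]
Also $h_0B=QB$ by degree. Thus $h_0+h_0B=Q+BQ$, which is the first identity. Since $[\partial_\ell,A]=h_0$ and $[\partial_\ell,B]=\Qt$, it follows that
\[
[\partial_\ell,G]=h_0(1+B)+(1+A)\Qt=(1+B)Q+(1+A)\Qt.
\]
By degree, the last two terms equal $GQ$ and $G\Qt$.
\end{proof}

Let $K=\Ker_VQ\cap\Ker_V\Qt$, a vertex subalgebra of $V$. For a $V$-module $U$, put $Y(fu,z)=f(z)Y(u,z)$ on $U$, where $f\in\C[t^{\pm1}]$ and $u\in V$.

\begin{proposition}\label{module}
This makes $U$ a $V[t^{\pm1}]$-module. Moreover $G(K)\subset V[t^{\pm1}]$, and
\[
\overline Y(v,z)=Y(Gv,z)\qquad(v\in K)
\]
defines a $K$-module structure $\overline U$ on $U$.
\end{proposition}

\begin{proof}
Multiply the Jacobi identity for $Y(u,z_1)$ and $Y(v,z_2)$ by $f(z_1)g(z_2)$. In the iterate term, the delta function replaces $f(z_1)$ by $f(z_2+z_0)=(e^{z_0\partial}f)(z_2)$. The result is the Jacobi identity for $fu$ and $gv$.

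For $v\in K$, Lemma \ref{keylemma} gives $\partial_\ell Gv=G(Q+\Qt)v=0$. So $G$ restricts to a homomorphism $K\to V[t^{\pm1}]$, and $\overline U$ is the pull-back of $U$ along it.
\end{proof}

\section{Logarithmic $\W$-modules}\label{sec-log}

Take $V=V(p,p')$. Then $\W\subset K$, so Proposition \ref{module} gives $\W$-modules $\overline{U_0}$ and $\overline{U_1}$.

We first check that these are exactly the modules $\overline{V(p,p')}$ and $\overline{MV(p,p')}$ of \cite{AM12}. Those are defined in two steps by means of
\[
\Delta(u,z)=z^{u_0}\exp\Big(\sum_{n\ge1}\frac{u_n}{-n}(-z)^{-n}\Big).
\]
The first step forms the field $Y(\Delta(b,z)v,z)$ for $v\in\W$. The second applies $\Delta(\widetilde H,z_1)$ to this field and sets $z_1=z$, where $\widetilde H=Y(h,z)$ acts by $n$-th products of fields.\footnote{In the arXiv version of \cite{AM12}, the display for the second $\Delta$ has $z_1^{-n}$ in place of $(-z_1)^{-n}$. The formula for $\overline{L(0)}$ there shows that the usual sign is intended.} Because $U_k$ is a $V[t^{\pm1}]$-module, these products are $\widetilde H_nY(u,z)=Y(h_nu,z)$.

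For $u=b$ and $u=h$ the exponential stops at its linear term, by degree. So \eqref{zero} identifies $\Delta(u,t)$ with $1+(\ell u)_0$. The factors $z^{u_0}$ act trivially in both steps, because $b_0v=0$ and $h_0(1+B)v=(1+B)Qv=0$. The two steps therefore give $Y((1+B)v,z)$ and then $Y(Gv,z)$, as claimed.

\begin{proof}[Proof of Theorem \ref{main}]
If $u$ is primary of weight $r$, skew-symmetry gives $u_0\omega=(r-1)Du$, $u_1\omega=ru$, and $u_n\omega=0$ for $n\ge2$. With \eqref{zero} and \eqref{ope} this yields
\[
B\omega=t^{-1}b,\qquad A\omega=t^{-1}a-\nu t^{-1}\ell Dc,\qquad Ab=\nu\ell Dc+t^{-1}c.
\]
Hence $G\omega=\omega+t^{-1}(a+b)+t^{-2}c$. The coefficient of $z^{-2}$ in $Y(G\omega,z)$ is
\[
\overline{L(0)}=L(0)+N,\qquad N=Q+\Qt+c_{-1}.
\]
The operator $L(0)$ is diagonalizable on $U_k$, and it commutes with $N$ because $a,b,c$ have weights $1,1,0$. By degree, $N^3=0$ and $N^2=Q\Qt+\Qt Q$. Since $[Q,\Qt]=\nu(Dc)_0=0$, we have $N^2=2\Qt Q$. It remains to find $w\in U_k$ with $\Qt Qw\neq0$.

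Put $\mu=k\alpha/2$ and
\[
w=\alpha(-kp-1)\,e^{\mu}\in U_k^{0,0}.
\]
As $\la\alpha/p',\mu\ra=kp\ge0$, formula \eqref{vo} gives $a_0e^\mu=0$ and $a_{-kp-1}e^\mu=e^{\mu+\alpha/p'}$. By \eqref{heis},
\[
Qw=-2p\,e^{\mu+\alpha/p'}.
\]
Next, $\la-\alpha/p,\mu+\alpha/p'\ra=-kp'-2$. So by \eqref{vo}, $\Qt e^{\mu+\alpha/p'}$ is the coefficient of $z^{kp'+1}$ in
\[
\exp\Big(-\sum_{n\ge1}\frac{\alpha(-n)}{pn}z^n\Big)e^{\mu+\alpha/p'-\alpha/p}.
\]
This is nonzero, since $\alpha(-1)^{kp'+1}$ occurs in it with coefficient $(-1/p)^{kp'+1}/(kp'+1)!$.

Thus $N^2w\neq0$, and both modules have rank exactly $3$. The weight of $w$ is $1$ for $k=0$. For $k=1$ it is $\frac{pp'}4-\frac{p-p'}2+p+1=\frac{(p+2)(p'+2)}4$.
\end{proof}

\section{The intertwining operator}\label{sec-int}

\begin{proof}[Proof of Theorem \ref{main-int}]
By \cite[Section 4.8]{LL}, $V=U_0\oplus U_1$ is a vertex algebra with translation operator $L(-1)$ if we extend the action of $U_0$ by
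\[
Y(m,z)u=e^{zL(-1)}Y(u,-z)m,\qquad Y(m,z)m'=0\qquad(u\in U_0,\ m,m'\in U_1).
\]
It satisfies the assumptions of Section \ref{sec-aut}, and now $K$ contains $\W\oplus M$. Apply Proposition \ref{module} to the adjoint module $V$. Since $G$ preserves each $U_k\otimes R$, we have $\overline V=\overline{U_0}\oplus\overline{U_1}$ as $\W$-modules. For $m\in M$, the field $\overline Y(m,z)$ restricts to a map
\[
\mathcal Y(m,z)\colon U_0\to U_1((z)).
\]
The Jacobi identity and the $L(-1)$-derivative property for $\mathcal Y$ are special cases of those for the $K$-module $\overline V$. Finally, $Gm-m$ has no component of bidegree $(0,0)$. So the component of $\mathcal Y(m,z)\mathbf 1$ in $U_1^{0,0}$ is $e^{zL(-1)}m$, which is nonzero for $m\ne0$.
\end{proof}

The space $M$ is known to be nonzero, as it contains the simple module $\mathcal X^-_{1,1}$; see \cite{FGST}, \cite{TW}, or \cite[Section 3.2]{Na}. In particular $\mathcal Y\neq0$, which is the form in which the theorem is stated in \cite{AM12}.

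\end{document}
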